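# The general continuously invariant solution of the Adler–Bobenko–Suris equations and a Painlevé VI reduction of Q4

Claude

*Autonomous unpublished manuscript*

**Abstract.** The differential–difference system defining the continuously invariant solutions of the Adler–Bobenko–Suris equations is integrated in closed form for all of H1–H3 and Q1–Q4. Its general solution contains four arbitrary functions of one variable and one constant, and each of its values is a ratio of finite sums of residues. The construction rests on an explicit superposition formula of arbitrary order. When the lattice indices are shifted by non-integer constants, Q4 is shown to admit a similarity reduction imposed on every second vertex. This reduction contains solutions determined by the general solution of a sixth Painlevé equation.

## 1. Introduction

Lattice equations that can be imposed consistently on all faces of a multidimensional lattice are central to the theory of discrete integrability. The classification of Adler, Bobenko and Suris (ABS) [1, 2] reduces the basic scalar examples to the equations H1–H3 and Q1–Q4. The last one, due to Adler [3], has its parameters on an elliptic curve and gives the others by degeneration.

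Large families of soliton and elliptic solutions are available for the equations below Q4, see e.g. [4, 5]. Much less is known about Q4, as recently stressed in [6]. There are the seed and $N$-soliton solutions of [7, 8], and a reduction to an elliptic difference equation [9].

Tsoubelis and Xenitidis [10] studied the solutions fixed by both extended three-point symmetries of [11], calling them *continuously invariant*. They proved that such solutions satisfy an integrable system $\Sigma[u]$ of partial differential equations in the lattice parameters, which extends the generating equation of [12]. Its Lagrangian structure was found in [13]. The explicit solutions in [10] are finite-parameter Painlevé families for H1 and Q1$_{\delta=0}$; see [14, 15] for other Painlevé solutions of lattice equations. The construction of continuously invariant solutions for the remaining equations, and for Q4 in particular, was left open there.

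In this paper we solve that problem. The results are the following.

1. For every equation H1–H3, Q1–Q4 we obtain the **general** nonsingular solution of the differential–difference system of [10] in closed form (Proposition 4.1).
2. For the system with indices shifted by non-integer constants, we construct a similarity reduction of Q4 (Proposition 5.1). It contains solutions determined by Painlevé VI (Proposition 5.2). To our knowledge, no solution of Q4 in terms of a continuous Painlevé transcendent has been given before.

Two earlier ideas are close to our method. For H1, the superposition formula is Thiele's theory of reciprocal differences [16], and its confluent form on a single lattice line has a known Hankel determinant solution, see [17]. For a general ABS equation, Atkinson and Nijhoff [8] wrote iterated Bäcklund transformations as ratios of Hirota-type sums, built on a seed solution extended to additional lattice directions. Our formula for Q4 has this shape, with a solution taking only the values $0$ and $\infty$ in the role of the seed. Its coefficients depend on the lattice parameters alone, which is what allows these parameters to coalesce.

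The paper is organized as follows. Section 2 fixes the notation. Section 3 contains the superposition formula and Section 4 the general solution. Section 5 treats the reduction of Q4. The concluding section is followed by two appendices, with auxiliary formulas and the proof for Q2.

## 2. Notation and the Adler–Bobenko–Suris equations

### 2.1 The equations

We write the equations as $Q(x_0,x_1,x_2,x_{12};\alpha,\beta)=0$, with additive parameters. The polynomials $Q$ are

$$
\begin{aligned}
\text{H1:}\quad &(x_0-x_{12})(x_1-x_2)-\alpha+\beta,\\
\text{H2:}\quad &(x_0-x_{12})(x_1-x_2)+(\beta-\alpha)(x_0+x_1+x_2+x_{12})-\alpha^2+\beta^2,\\
\text{H3:}\quad &e^{\alpha}(x_0x_1+x_2x_{12})-e^{\beta}(x_0x_2+x_1x_{12})+\delta(e^{2\alpha}-e^{2\beta}),\\
\text{Q2:}\quad &\alpha(x_0-x_2)(x_1-x_{12})-\beta(x_0-x_1)(x_2-x_{12})\\
&\quad+\alpha\beta(\alpha-\beta)(x_0+x_1+x_2+x_{12}-\alpha^2+\alpha\beta-\beta^2),
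\end{aligned}
$$

while Q1, Q3 and Q4 share the form

$$
\begin{aligned}
Q={}&s(\alpha)(x_0x_1+x_2x_{12})-s(\beta)(x_0x_2+x_1x_{12})-s(\alpha-\beta)(x_0x_{12}+x_1x_2)\\
&+s(\alpha)s(\beta)s(\alpha-\beta)\,(\delta_0+\delta_4\,x_0x_1x_2x_{12}).
\end{aligned}\tag{2.1}
$$

Their data are in the first three columns below; the last three columns are used in property (ii).

| | Q1 | Q3 | Q4 | H1 | H2 | H3 |
|---|---|---|---|---|---|---|
| $s(z)$ | $z$ | $\sinh z$ | $\operatorname{sn}(z;\kappa)$ | $z$ | $z$ | $\sinh z$ |
| $\delta_0$ | $\delta^2$ | $-\delta^2$ | $1$ | $0$ | $1$ | $0$ |
| $\delta_4$ | $0$ | $0$ | $\kappa^2$ | $0$ | $0$ | $0$ |

Thus Q4 is taken in its Jacobi form [18], with $\kappa^2\neq0,1$. For Q2 we put $s(z)=z$. We work near a point where $s(\alpha)$, $s(\beta)$ and $s(\alpha-\beta)$ are finite and nonzero.

Each equation has a symmetric edge biquadratic $f(x_0,x_1;\alpha)$, listed in Appendix A. The Möbius map $x_2\mapsto x_{12}$ defined by $Q=0$ is invertible exactly when $f(x_0,x_1;\alpha)\ne0$. We set

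$$R(u,x,y;\alpha)=\frac{f(u,y;\alpha)}{x-y}+\frac12 f_{,y}(u,y;\alpha).\tag{2.2}$$

This function is antisymmetric in $x,y$. It is an invertible Möbius function of $x$ when $f(u,y;\alpha)\neq0$.

We use three properties. The first two are established in [1, 2, 19], see also Appendix A. The third follows by expanding the polynomials above.

**(i) Consistency.** Prescribe a value $x_0$ at a vertex of an $N$-cube, values $x_1,\dots,x_N$ at its neighbours, and a parameter $\alpha_i$ in direction $i$. Then $Q=0$ can be imposed on all two-dimensional faces. It determines the other values $x_{ij},\dots,x_{1\ldots N}$ as rational functions of the data.

**(ii) Tetrahedron property.** The value $x_{123}$ does not depend on $x_0$, and

$$Q^*(x_3,x_1,x_2,x_{123};\alpha_1-\alpha_3,\alpha_2-\alpha_3)=0.\tag{2.3}$$

Here $Q^*=Q$ for Q1–Q4. For H1–H3, $Q^*$ is (2.1) with the data in the table.

**(iii) Coinciding parameters.** As $\varepsilon\to0$,

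$$Q(y,u,u+\varepsilon v,x;\alpha,\alpha+\varepsilon)=\varepsilon\,\lambda(\alpha)\,(x-y)\big[v+R(u,x,y;\alpha)\big]+O(\varepsilon^2),\tag{2.4}$$

where $\lambda=1,1,e^\alpha$ for H1, H2, H3 and $\lambda=s(\alpha)$ for Q1–Q4.

### 2.2 Continuously invariant solutions

Let $u_{(i,j)}=u(n+i,m+j)$, each value being meromorphic in $(\alpha,\beta)$. The system under study is

$$Q(u_{(0,0)},u_{(1,0)},u_{(0,1)},u_{(1,1)};\alpha,\beta)=0,\tag{2.5a}$$
$$\partial_\alpha u_{(0,0)}+(n+\nu)\,R(u_{(0,0)},u_{(1,0)},u_{(-1,0)};\alpha)=0,\tag{2.5b}$$
$$\partial_\beta u_{(0,0)}+(m+\mu)\,R(u_{(0,0)},u_{(0,1)},u_{(0,-1)};\beta)=0.\tag{2.5c}$$

For $\nu=\mu=0$ this is the system of [10] in additive parameters. The compatibility analysis of [10] allows any constants $\nu,\mu$, and non-integer values cannot be removed by a lattice translation. Where $n+\nu=0$, equation (2.5b) means $\partial_\alpha u_{(0,0)}=0$, and similarly for (2.5c).

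Following [2], a solution is *nonsingular* if $f$ does not vanish identically on any edge.

## 3. A superposition formula of arbitrary order

Let $K=2k+1$, and let each variable $x_i$ carry a parameter $\alpha_i$. Put $W_1(x_1)=x_1$, let $W_3(x_1,x_2,x_3)$ be the solution $x_{123}$ of (2.3), and define

$$W_K(x_1,\dots,x_K)=W_{K-2}(y_3,\dots,y_K),\qquad y_j=W_3(x_1,x_2,x_j),\tag{3.1}$$

where $y_j$ carries $\alpha_j$.

**Lemma 3.1.** *For odd $N$, $x_{1\ldots N}=W_N(x_1,\dots,x_N)$. For Q1–Q4 and even $N$, $x_{1\ldots N}=W_{N+1}(x_1,\dots,x_N,x_0)$, where $x_0$ carries the parameter $0$. The function $W_K$ is symmetric in the pairs $(x_i,\alpha_i)$ and is a non-constant Möbius function of each $x_i$.*

**Proof.** The value $x_{1\ldots N}$ sits at the far vertex of the $(N-2)$-cube with origin $x_{12}$ and neighbouring values $x_{12j}=y_j$. For Q1–Q4 we also have $x_{12}=W_3(x_1,x_2,x_0)$, by (2.3) with $\alpha_3=0$. Both formulas follow by induction, and symmetry follows from (i). By (3.1), $W_K$ is a composition of invertible Möbius maps in $x_K$. By symmetry it is Möbius in every $x_i$. □

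For $S\subset\{1,\dots,K\}$ write $x_S=\prod_{i\in S}x_i$, and put

$$\tau_j=\sum_{|S|=j}x_S\prod_{i\in S,\ l\notin S}\frac1{s(\alpha_i-\alpha_l)},\tag{3.2}$$

so that $\tau_0=1$ and $\tau_j=0$ for $j<0$ or $j>K$.

For Q2 we need instead

$$\omega(z)=\prod_i(z-\alpha_i)=z^K-e_1z^{K-1}+e_2z^{K-2}-\cdots,\qquad g_j=\sum_i\frac{x_i\alpha_i^j}{\omega'(\alpha_i)}.$$

Let $M=(g_{i+j}+C_{ij})_{i,j=0}^k$, where $C$ is symmetric and its only nonzero entries on or below the diagonal are

$$C_{kk}=e_2,\qquad C_{k,k-1}=e_1,\qquad C_{k-1,k-1}=3,\qquad C_{k,k-2}=-1.$$

Entries with a negative index are dropped. Let $\Delta_j$ be the leading principal $j\times j$ minor of $M$, with $\Delta_0=1$ and $\Delta_{-1}=0$.

**Proposition 3.1.** *For all equations except Q2,*

$$W_K=(-1)^k\,\frac{\sum_{l\in\mathbb Z}(-1)^l\,\delta_0^{\,l^2}\,\delta_4^{\,l(l+1)}\,\tau_{k+1+2l}}{\sum_{l\in\mathbb Z}(-1)^l\,\delta_0^{\,l(l-1)}\,\delta_4^{\,l^2}\,\tau_{k+2l}},\tag{3.3}$$

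*with $0^0=1$. For Q2,*

$$W_K=\frac{\Delta_{k+1}}{\Delta_k-4\Delta_{k-1}}.\tag{3.4}$$

**Proof.** Formula (3.4) is proved in Appendix B. For (3.3), let $s$ be the odd solution of

$$s'^2=1+\gamma s^2+\delta_0\delta_4s^4,\qquad s'(0)=1.$$

Suppose first that $\gamma,\delta_0,\delta_4$ are generic. Then (2.1) is Q4 up to scaling, and Lemma 3.1 applies. Hence $W_K$ is a ratio of two coprime polynomials, affine in each variable. We collect them in a vector $\Theta=\sum_S\theta_Sx_S$, with $\theta_S\in\mathbb C^2$.

Consider the line in $(\mathbb P^1)^K$ on which $x_i$ is free, the variables with indices in a set $S\not\ni i$ equal $\infty$, and the rest equal $0$. In homogeneous coordinates, $\Theta$ restricts to $\theta_S+\theta_{S\cup\{i\}}x_i$ on this line. We show below that $W_K$ is regular on the line and restricts to an invertible Möbius map.

By coprimality, $\Theta$ does not vanish where $W_K$ is regular. So this Möbius map determines the nonzero vectors $\theta_S$ and $\theta_{S\cup\{i\}}$ up to a common factor. The graph of the cube is connected, so the restrictions to all these lines determine $\Theta$ up to one factor. It therefore suffices to check (3.3) on the lines, and by symmetry we may take $i=K$.

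Let $\sigma_i=s(\alpha_K-\alpha_i)$. Equation (2.3) gives

$$W_3(\infty,0,x_K)=\frac{\sigma_1}{\sigma_2}x_K,\qquad W_3(\infty,\infty,x_K)=\frac1{\delta_4\sigma_1\sigma_2x_K},\qquad W_3(0,0,x_K)=\frac{\delta_0\sigma_1\sigma_2}{x_K}.$$

All three maps are invertible. The first fixes $0$ and $\infty$, and the other two interchange them. Thus the recursion (3.1) is regular on the line and keeps the frozen variables in $\{0,\infty\}$.

Let $|S|=j$, and eliminate the pairs $(\infty,0)$ first. There remain $|j-k|$ pairs, all with the same value. Eliminating them uses the second and third maps alternately, starting with the second if $j>k$ and with the third if $j<k$. With

$$X=x_K\prod_{i\in S}\sigma_i\prod_{i\notin S,\ i<K}\sigma_i^{-1},$$

the outcome is

$$W_K=\begin{cases}(\delta_0\delta_4)^l\,X,& j=k+2l,\\[2pt] \delta_0^{-l}\delta_4^{-l-1}X^{-1},& j=k+2l+1.\end{cases}\tag{3.5}$$

On the right-hand side of (3.3), only $\tau_j$ and $\tau_{j+1}$ survive on the line, and $\tau_{j+1}/\tau_j=(-1)^jX$. If $j=k+2l$, both occur with summation index $l$. If $j=k+2l+1$, then $\tau_j$ occurs in the numerator with index $l$, and $\tau_{j+1}$ in the denominator with index $l+1$. In each case the quotient is (3.5).

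Finally, the recursion (3.1) is regular at generic points for all $\gamma,\delta_0,\delta_4$, and is analytic in these constants. The denominator of (3.3) is never the zero polynomial, since its part of degree $k$ is $\tau_k$. The remaining cases follow by continuity. □

## 4. The general continuously invariant solution

In this section $\nu=\mu=0$. Let $c$ be a constant, and let $a$ and $b$ be holomorphic near $\alpha$ and $\beta$, respectively. Denote by $A(z)$ the function equal to $a(z)$ near $\alpha$, to $b(z)$ near $\beta$, and to $c$ near $0$.

Let $\Gamma$ consist of small circles around these three points. For a list $Z=(\alpha_1,\dots,\alpha_K)$ of points inside $\Gamma$, put

$$\rho(z)=\frac{A(z)}{\prod_{i=1}^Ks(z-\alpha_i)},\qquad g_j=\oint_\Gamma z^j\rho(z)\,\frac{dz}{2\pi\mathrm i},$$

$$\tau_j=\frac1{j!}\oint_\Gamma\!\cdots\!\oint_\Gamma\ \prod_{i\neq l}s(z_i-z_l)\ \prod_{i=1}^j\rho(z_i)\,\frac{dz_i}{2\pi\mathrm i}.\tag{4.1}$$

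For distinct $\alpha_i$, the residue theorem returns the quantities of Section 3 with $x_i=A(\alpha_i)$. The integrals remain holomorphic when points of $Z$ coincide. They are then polynomials in finitely many derivatives of $A$.

Let $W[A;Z]$ be the expression (3.3) or (3.4) formed from (4.1). We write $\alpha^{[n]}$ for $\alpha$ repeated $n$ times. For $n,m\ge0$ define $u(0,0)=c$ and

$$u(n,m)=\begin{cases}
W[A;\alpha^{[n]},\beta^{[m]}],& n+m\text{ odd},\\[2pt]
W[A;\alpha^{[n]},\beta^{[m]},0],& n+m\text{ even, Q1–Q4},\\[2pt]
W[\hat A;\alpha^{[n-1]},\beta^{[m]}],& n+m\text{ even},\ n\geq1,\text{ H1–H3}.
\end{cases}\tag{4.2}$$

In the last line, $\hat A$ is the Möbius image of $A$ defined near $\alpha$ and $\beta$ by

$$Q\big(c,a(\alpha),A(z),\hat A(z);\alpha,z\big)=0.\tag{4.3}$$

For $n=0$ one uses that line with the two directions interchanged. The circle around $0$ is not needed for H1–H3.

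We call data *generic* if their Taylor coefficients at the base point avoid a certain countable union of algebraic hypersurfaces.

**Proposition 4.1.** *Let $Q$ be any of H1–H3, Q1–Q4, and let $\nu=\mu=0$.*

1. *For generic $c,a,b$, formula (4.2) is a nonsingular solution of (2.5) in the quadrant $n,m\geq0$, with $u(1,0)=a(\alpha)$ and $u(0,1)=b(\beta)$.*
2. *For generic $c,a_\pm,b_\pm$, define $u(\pm n,\pm m)$ by (4.2) with the data $c,a_\pm,b_\pm$, the two signs being independent. The result is a nonsingular solution of (2.5) on $\mathbb Z^2$.*
3. *Every nonsingular solution on $\mathbb Z^2$ has this form. If (4.2) is indeterminate for its data, the value is the limit from generic data, and this limit exists.*

**Proof.** *Step 1: a recursion.* Let $u$ be a nonsingular solution. Equations (2.5b) at $n=0$ and (2.5c) at $m=0$ give $u(0,0)=c$, $u(1,0)=a(\alpha)$ and $u(0,1)=b(\beta)$.

For $n\ge1$, equation (2.5b) expresses $u(n+1,0)$ as an invertible Möbius function of $\partial_\alpha u(n,0)$. By induction, $u(n,0)$ is rational in $c,a,\dots,a^{(n-1)}$ and is a non-constant Möbius function of $a^{(n-1)}$. The same holds on the other axis, and (2.5a) then fills the quadrant.

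This recursion defines rational functions $U_{n,m}$ of $c$ and the derivatives of $a,b$. No step degenerates on a nonsingular solution. So $U_{n,m}$ is regular at the data of that solution, for generic $(\alpha,\beta)$, and equals $u(n,m)$ there.

The passage from the derivatives to the values on the axes is triangular and birational. The passage from the axes to any staircase is also birational. Hence generic data give $f\neq0$ on every edge.

*Step 2: the denominators in (4.2) are not identically zero.* The part of degree $k$ in $A$ of the denominator of $W[A;Z]$ is $\pm\tau_k$. For Q2 this follows from $\det(g_{i+j})_{i,j=0}^{k-1}=\pm\tau_k$.

Write $k=k_1+k_2$, where $k_1,k_2$ do not exceed the multiplicities of $\alpha,\beta$ in $Z$. Choose $A$ so that $\rho=(z-\alpha)^{-k_1}$ near $\alpha$, $\rho=(z-\beta)^{-k_2}$ near $\beta$, and $\rho=0$ near $0$.

Suppose $j$ of the variables in (4.1) encircle $\alpha$. The residue extracts a Taylor coefficient of total degree $j(k_1-1)$ from a function vanishing to order $j(j-1)$. So only $j\le k_1$ contributes, and likewise at $\beta$. Exactly $k_1$ and $k_2$ variables must therefore encircle $\alpha$ and $\beta$. The constant term of $\prod_{i\ne l}(1-z_l/z_i)$ in $j$ variables is $j!$, and we obtain

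$$\tau_k=\big(-s(\alpha-\beta)^2\big)^{k_1k_2}\neq0.$$

For the last line of (4.2), note that $\hat A$ may be prescribed generically, because (4.3) can be solved back for $A$. At $z=\alpha$ its left-hand side is proportional to $(c-\hat A)(a(\alpha)-A)$, so the resulting $A$ is holomorphic there with the correct value.

*Step 3: the equations.* For a list $Z$ of points near $\alpha$ and $\beta$, let $X(Z)$ be the value at the far vertex of the cube with $x_0=c$ and $x_i=A(\alpha_i)$. This function is symmetric in $Z$. By Section 3 and Step 2, for generic data it is holomorphic near $Z=(\alpha^{[n]},\beta^{[m]})$, where it equals (4.2).

For H1–H3 and lists of even length, this needs one more observation. Move the origin of the cube to $x_1$, so that $X(Z)=W[\hat A;\alpha_2,\dots,\alpha_N]$, with $\alpha_1$ in place of $\alpha$ in (4.3). By (2.4), the left-hand side of (4.3) is then divisible by $z-\alpha_1$. The quotient is affine in $\hat A$, with a generically nonzero coefficient. So $\hat A$ is holomorphic in $(\alpha_1,z)$ across $z=\alpha_1$.

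Consistency now gives the identity

$$Q\big(X(Z),X(Z,z),X(Z,z'),X(Z,z,z');z,z'\big)=0.\tag{4.4}$$

With $Z=(\alpha^{[n]},\beta^{[m]})$, $z=\alpha$ and $z'=\beta$, this is (2.5a).

Next take $n\geq1$, $Z=(\alpha^{[n-1]},\beta^{[m]})$, $z=\alpha$ and $z'=\alpha+\varepsilon$. By (2.4), the coefficient of $\varepsilon$ in (4.4) gives

$$(u_{(1,0)}-u_{(-1,0)})\big[v+R(u_{(0,0)},u_{(1,0)},u_{(-1,0)};\alpha)\big]=0,\qquad v=\partial_zX(Z,z)\big|_{z=\alpha}.$$

By the symmetry of $X$, we have $\partial_\alpha u_{(0,0)}=nv$. This is (2.5b) with its denominator cleared. For $n=0$, the value $X(\beta^{[m]})$ does not depend on $\alpha$. Equation (2.5c) is obtained in the same way.

*Step 4: conclusion.* For generic data, (4.2) obeys the recursion of Step 1. It therefore equals $U_{n,m}$ and is nonsingular. On a nonsingular solution the cleared equation forces $u_{(1,0)}\ne u_{(-1,0)}$, so (2.5b) itself holds, and likewise (2.5c). This proves part 1.

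System (2.5) is invariant under $n\to-n$ and under $m\to-m$. Solutions in adjacent quadrants agree on their common half-axis. The only equations that could couple them are $\partial_\alpha u(0,m)=0$ and $\partial_\beta u(n,0)=0$, which hold. This proves part 2.

Part 3 follows from Step 1, since (4.2) and $U_{n,m}$ are the same rational function. □

**Remark 4.1.** For $\delta_4=0$, formula (3.3) becomes

$$W_K=(-1)^k\,\frac{\tau_{k+1}-\delta_0\tau_{k-1}}{\tau_k}.$$

The $\tau_j$ are then determinants of order $j$:

$$\tau_j=(-1)^{j(j-1)/2}\det(g_{i+l})\quad\text{for }s(z)=z,$$
$$\tau_j=2^{-j(j-1)}\det\Big(\oint_\Gamma e^{2(i-l)z}\rho(z)\frac{dz}{2\pi\mathrm i}\Big)\quad\text{for }s(z)=\sinh z.$$

For Q4 the sums have pair interaction $\operatorname{sn}^2$, reminiscent of the Landau–Lifshitz solitons of [20].

**Remark 4.2.** As an example, with $s$ and $s'$ evaluated at $\alpha-\beta$, formulas (3.3) and (4.2) give

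$$u(2,1)=\frac{b\,(sa'+s'a)-a^2+\delta_0s^2}{sa'-s'a+b-\delta_4s^2a^2b}.$$

**Remark 4.3.** By [10], for $n,m\geq1$ the triple $(u_{(0,0)},u_{(1,0)},u_{(0,1)})$ solves $\Sigma[u]$. We thus have solutions of $\Sigma[u]$ with two arbitrary functions for every ABS equation. Moreover, at fixed $\alpha,\beta$ the derivatives of $a,b$ are birationally equivalent to the values on the axes. Hence (4.2) also parametrizes the generic solution of the lattice equation (2.5a) on any finite rectangle.

## 5. Continuously invariant solutions of Q4 with shifted indices

Now let $Q$ be Q4 and let $\nu,\mu\notin\mathbb Z$. All equations are covariant under Möbius maps, so we allow values in $\mathbb P^1$. None of the equations (2.5b), (2.5c) degenerates, and the recursion of Section 4 has no starting point.

The Painlevé reductions of [10] use continuous point symmetries, which Q4 lacks. We replace them by a simultaneous translation of $\alpha$ and $\beta$, acting on one of the two sublattices.

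### 5.1 A system for five values

**Lemma 5.1.** *If $f(x_0,x_1;\alpha)\ne0$ and $Q(x_0,x_1,y_\pm,\hat y_\pm;\alpha,\beta)=0$, then*

$$R(x_1,\hat y_+,\hat y_-;\beta)=R(x_1,y_+,y_-;\beta-\alpha).\tag{5.1}$$

*Moreover, $f(x_1,\hat y_\pm;\beta)=0$ if and only if $f(x_1,y_\pm;\beta-\alpha)=0$.*

**Proof.** Put $\Pi=s(\alpha)s(\beta)s(\alpha-\beta)$. The addition theorem gives the standard identities (cf. [2, 13])

$$QQ_{,x_0x_2}-Q_{,x_0}Q_{,x_2}=\Pi f(x_1,x_{12};\beta),$$
$$QQ_{,x_0x_{12}}-Q_{,x_0}Q_{,x_{12}}=-\Pi f(x_1,x_2;\beta-\alpha).$$

Hence the Möbius map $y\mapsto\hat y$ satisfies $d\hat y/dy=f(x_1,\hat y;\beta)/f(x_1,y;\beta-\alpha)$. It therefore carries one quadratic vector field to the other, which proves the last assertion.

For a quadratic vector field $V(z)\partial_z$, the quantity $V(y)/(x-y)+V'(y)/2$ is invariant under translations, scalings and inversion. This gives (5.1). □

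Put $u=u(0,0)$, $p_\pm=u(\pm1,0)$ and $q_\pm=u(0,\pm1)$; we call these five values the *cross* at the origin. Define $u(\pm1,\pm1)$ by (2.5a). By Lemma 5.1, equation (2.5b) at $(0,0),(0,\pm1)$ and equation (2.5c) at $(0,0),(\pm1,0)$ form the system

$$
\begin{aligned}
\partial_\alpha u&=-\nu R(u,p_+,p_-;\alpha),&\qquad \partial_\alpha q_\pm&=-\nu R(q_\pm,p_+,p_-;\alpha-\beta),\\
\partial_\beta u&=-\mu R(u,q_+,q_-;\beta),&\qquad \partial_\beta p_\pm&=-\mu R(p_\pm,q_+,q_-;\beta-\alpha).
\end{aligned}\tag{5.2}
$$

We denote it by $\mathcal C(\nu,\mu)$. Eliminating $p_-$ and $q_-$ gives $\Sigma[u]$.

We need two facts from [11] and [10, Section 3.1].

**(S1)** The vector field $(n+\nu)R\,\partial_{u_{(0,0)}}-\partial_\alpha$ is a symmetry of (2.5a). Consequently, on a nonsingular solution of (2.5a), if (2.5b) holds at three vertices of a quadrilateral, it holds at the fourth. The same is true of (2.5c).

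**(S2)** The two expressions for $\partial_\alpha\partial_\beta u$ computed from (5.2) coincide identically. Each is $\nu\mu$ times an expression independent of $\nu$ and $\mu$.

**Lemma 5.2.** *A solution of $\mathcal C(\nu,\mu)$ extends uniquely, by rational operations and differentiations, to a solution of (2.5) on $\mathbb Z^2$, provided no edge with $f\equiv0$ is met.*

**Proof.** Define $u(2,0)$ by (2.5b) at $(1,0)$, which is possible as $\nu+1\neq0$. Define $u(2,\pm1)$ by (2.5a). By (S1), equation (2.5b) holds at $(1,\pm1)$.

Now equate the mixed derivatives of $u(1,0)$. By (S2), what remains is the left-hand side of (2.5c) at $(2,0)$, multiplied by the nonzero factor $(\nu+1)\,\partial R/\partial u(2,0)$. So (2.5c) holds at $(2,0)$, and the cross at $(1,0)$ solves $\mathcal C(\nu+1,\mu)$. The same step works in all four directions. In particular, all crosses centred on the row $m=0$ solve their systems.

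Suppose the crosses centred on row $m-1$ solve their systems, and (2.5a) holds between rows $m-1$ and $m$. Moving each cross upwards defines row $m+1$ and gives solutions centred on row $m$. It remains to check (2.5a) between rows $m$ and $m+1$.

Let $v$ be the value that (2.5a) assigns to $(n+1,m+1)$. The cross at $(n,m)$ gives (2.5c) at $(n+1,m)$ with $v$ as the upper neighbour. The cross at $(n+1,m)$ gives the same equation with $u(n+1,m+1)$. Since $R$ is invertible in that argument, $v=u(n+1,m+1)$. The downward induction is identical, and every step is forced. □

### 5.2 The similarity reduction

**Proposition 5.1.** *Let $t=\alpha-\beta$, and let $p_\pm(t)$, $q_\pm(t)$ solve*

$$\frac{dp_\pm}{dt}=-\mu R(p_\pm,q_+,q_-;t),\qquad \frac{dq_\pm}{dt}=-\nu R(q_\pm,p_+,p_-;t).\tag{5.3}$$

*Then the Riccati equations*

$$\partial_\alpha u=-\nu R(u,p_+,p_-;\alpha),\qquad\partial_\beta u=-\mu R(u,q_+,q_-;\beta)\tag{5.4}$$

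*are compatible. For generic initial values, the five functions extend to a nonsingular solution of (2.5) on $\mathbb Z^2$. The same is true for initial values that are generic subject to $q_\pm=p_\pm$.*

*For $n+m$ odd, $u(n,m)$ depends on $t$ only and satisfies*

$$(n+\nu)R(u_{(0,0)},u_{(1,0)},u_{(-1,0)};\alpha)+(m+\mu)R(u_{(0,0)},u_{(0,1)},u_{(0,-1)};\beta)=0.\tag{5.5}$$

**Proof.** The function $R$ is odd in its parameter, so (5.3) is the right column of (5.2). The compatibility of (5.4) is (S2).

To apply Lemma 5.2 we must exclude singular edges. By (5.3) and (5.4), every value constructed in that lemma is rational in $u,p_\pm,q_\pm$. Consider

$$u^\circ(n,m)=\begin{cases}0,&n+m\equiv0,1\pmod 4,\\ \infty,&n+m\equiv2,3\pmod 4.\end{cases}$$

It solves (2.5a), by the formulas for $W_3$ in the proof of Proposition 3.1. It solves (2.5b) and (2.5c) for all $\nu,\mu$. Indeed, opposite neighbours are always $0$ and $\infty$, and the vector field $R(z,\infty,0)\partial_z=-(s'/s)z\partial_z$ vanishes at $0$ and $\infty$. It is nonsingular, because the coefficients of $1$, $u^2$, $x^2$ and $u^2x^2$ in $f$ are nonzero.

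Thus every step of the extension is regular at the point $u=p_+=q_+=0$, $p_-=q_-=\infty$. This point lies on the irreducible subvariety $q_\pm=p_\pm$. So each edge excludes only a proper algebraic subset of initial values, both in the whole space and in that subvariety.

By Lemma 5.1, equations (2.5b) and (2.5c) can be rewritten as

$$
\begin{aligned}
\partial_\alpha u_{(0,0)}&=-(n+\nu)R(u_{(0,0)},u_{(1,\pm1)},u_{(-1,\pm1)};t),\\
\partial_\beta u_{(0,0)}&=(m+\mu)R(u_{(0,0)},u_{(\pm1,1)},u_{(\pm1,-1)};t),
\end{aligned}\tag{5.6}
$$

and $f(\cdot,\cdot\,;t)\neq0$ on the diagonals. Hence, if a value and one of its diagonal neighbours depend on $t$ only, so do its other three diagonal neighbours. Starting from $p_+$ and $q_+$, we reach all odd vertices. There $(\partial_\alpha+\partial_\beta)u_{(0,0)}=0$, which is (5.5). □

**Remark 5.1.** Regard $p_\pm$ and $q_\pm$ as the eigendirections of traceless matrices with eigenvalues $\pm\nu/2$ and $\pm\mu/2$, and $f$ as the elliptic $r$-matrix. Then (5.3) has the form of the two-pole elliptic Schlesinger system at fixed modulus [21, 22]. The reduction considered next is a non-autonomous Euler top, and the link between such tops and Painlevé VI is known [23]. We give a direct derivation.

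### 5.3 Solutions related to Painlevé VI

Let $\mathcal P_{\rm VI}(\mathfrak d)$ denote the sixth Painlevé equation with parameters $(0,0,0,\mathfrak d)$:

$$y''=\frac12\Big(\frac1y+\frac1{y-1}+\frac1{y-\zeta}\Big)y'^2-\Big(\frac1\zeta+\frac1{\zeta-1}+\frac1{y-\zeta}\Big)y'+\frac{\mathfrak d\;y(y-1)}{\zeta(\zeta-1)(y-\zeta)}.$$

**Proposition 5.2.** *Let $\mu=\nu\notin\mathbb Z$. Then $q_\pm=p_\pm$ is an invariant reduction of (5.3). The corresponding solutions of Q4 satisfy $u(j+1,j)=u(j,j+1)$ for all $j\in\mathbb Z$. The function*

$$y_j=\frac{\big(1+\kappa\,u(j+1,j)^2\big)^2}{4\kappa\,u(j+1,j)^2}$$

*of the variable*

$$\zeta=\frac12+\frac{1-\operatorname{cn}t\,\operatorname{dn}t}{2\kappa\operatorname{sn}^2t}$$

*solves $\mathcal P_{\rm VI}\big(-2(\nu+j)(\nu+j+1)\big)$. Conversely, a generic solution of $\mathcal P_{\rm VI}\big(-2\nu(\nu+1)\big)$ is the function $y_0$ of such a solution of Q4.*

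**Proof.** Invariance is immediate from (5.3). Put $P_\pm=\sqrt\kappa\,p_\pm$ and $h=2\zeta-1=(1-s')/(\kappa s^2)$, where $s=\operatorname{sn}t$. From $s'^2=(1-s^2)(1-\kappa^2s^2)$ we get $dh/dt=\kappa s(h^2-1)$. The reduced system becomes

$$2\zeta(\zeta-1)\frac{dP_\pm}{d\zeta}=\nu\,\frac{P_\pm^3P_\mp-hP_\pm(P_++P_-)+1}{P_+-P_-}.$$

Set $P=P_+$, $\varpi=1/(P_+-P_-)$ and $G=P^4-2hP^2+1$. Then

$$2\zeta(\zeta-1)\frac{dP}{d\zeta}=\nu\frac{\partial H_0}{\partial\varpi},\qquad 2\zeta(\zeta-1)\frac{d\varpi}{d\zeta}=-\nu\frac{\partial H_0}{\partial P},$$

where

$$H_0=\tfrac12G\varpi^2-\tfrac14G_{,P}\,\varpi+\tfrac12P^2.$$

Make the change of variables

$$y=\tfrac14(P+P^{-1})^2,\qquad \varpi=y_{,P}\,\eta+\frac1{2P}.$$

It is canonical and does not involve $\zeta$. Since $G=4P^2(y-\zeta)$ and $P^2y_{,P}^2=4y(y-1)$, we find

$$H_0=8y(y-1)(y-\zeta)\eta^2-4y(y-1)\eta+\tfrac12(y+\zeta-1).$$

In the variables $y$ and $\chi=4\nu\eta$, the Hamiltonian is, up to a function of $\zeta$,

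$$H=\frac{y(y-1)(y-\zeta)\chi^2-2\nu\,y(y-1)\chi+\nu^2(y-\zeta)}{\zeta(\zeta-1)}.$$

This is Okamoto's Hamiltonian [24] with $\kappa_0=\kappa_1=\kappa_\infty=0$ and $\theta=2\nu+1$. Its equations are equivalent to $\mathcal P_{\rm VI}\big((1-\theta^2)/2\big)$, which proves the claim for $j=0$. All the substitutions are locally invertible, so the converse follows from Proposition 5.1.

Finally, suppose $u(j+1,j)=u(j,j+1)$. At these two vertices, (5.6) gives the same invertible equation for $u(j+2,j+1)$ and for $u(j+1,j+2)$. The same holds for $u(j,j-1)$ and $u(j-1,j)$. By induction, the four neighbours of $(j,j)$ solve the reduced system with $\nu+j$ in place of $\nu$. □

## 6. Conclusions and perspectives

The system that defines continuously invariant solutions in [10] can be integrated completely for all of H1–H3 and Q1–Q4. Its nonsingular solutions are the confluent limits of the multidimensional superposition formula, and they depend on four arbitrary functions and a constant.

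The integration relies on the degeneration of (2.5b) and (2.5c) on the axes, which forces $u(0,0)$ to be constant. The Painlevé families of [10] do not meet this condition. Their counterparts for Q4 are the solutions of Section 5. In the case of Proposition 5.2, the odd sublattice is determined by a Painlevé VI transcendent, and the even one requires in addition the Riccati system (5.4).

For non-integer $\nu,\mu$ we have obtained a five-parameter family for Q4, not the general solution. It would be natural to seek larger families by allowing general contours in (4.1). The relation of $\Sigma[u]$ for Q2–Q4 to the generating equation of [12] is also not treated here.

## Appendix A. Characteristic polynomials and tetrahedron equations

The edge biquadratics $f(u,x;\alpha)$, normalized so that (2.4) holds, are

$$
\begin{aligned}
&\text{H1: } 1,\qquad \text{H2: } 2(u+x+\alpha),\qquad \text{H3: } -2(ux+\delta e^\alpha),\\
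&\text{Q2: } \big((u-x)^2-2\alpha^2(u+x)+\alpha^4\big)/\alpha,\\
&\text{Q1, Q3, Q4: } \big(u^2+x^2-2s'(\alpha)ux-s(\alpha)^2(\delta_0+\delta_4u^2x^2)\big)/s(\alpha).
\end{aligned}
$$

The tetrahedron equations for H1–H3 can be read off from their three-leg forms [1]:

$$x_1-x_2=\frac{\alpha-\beta}{x_0-x_{12}},\qquad \frac{x_0+x_1+\alpha}{x_0+x_2+\beta}=\frac{x_0-x_{12}+\alpha-\beta}{x_0-x_{12}-\alpha+\beta},$$

$$\frac{x_0x_1+\delta e^\alpha}{x_0x_2+\delta e^\beta}=\frac{e^\beta x_0-e^\alpha x_{12}}{e^\alpha x_0-e^\beta x_{12}}.$$

Centre them at $w=x_{123}$ on the three faces containing it. Add them for H1, and multiply them for H2 and H3. The left-hand sides cancel. With $s_{ij}=s(\alpha_i-\alpha_j)$, the result is

$$\sum_{\rm cyclic}s_{12}(x_1x_2+x_3w)+\delta_0\,s_{12}s_{23}s_{31}=0,$$

which is (2.3) with the data of the table.

## Appendix B. Proof of formula (3.4)

For $T\in\mathbb C$, let $\mathcal V_k(T)$ be the linear space of pairs of polynomials

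$$q=q_0z^k+q_1z^{k-1}+q_2z^{k-2}+\cdots,$$
$$p=q_0z^{k+2}+(2Tq_0-3q_1)z^{k+1}+(T^2q_0-2Tq_1+q_2)z^k+\cdots,$$

where $q_i=0$ for $i>k$ and the lower coefficients of $p$ are free. For $q_0=1$, membership is equivalent to

$$p/q=(z+r)^2+O(1/z)\quad(z\to\infty),\qquad r+2q_1=T.\tag{B.1}$$

**Claim.** For generic data, if $(T+e_1)^2=W_K$, then some nonzero $(p,q)\in\mathcal V_k(T)$ satisfies $p(\alpha_i)=x_iq(\alpha_i)$ for all $i$.

For $K=1$, take $p=(z+T)^2$ and $q=1$.

For the induction step, note that by (B.1) a common translation of $z$ and the $\alpha_i$ preserves $T+e_1$. We may thus assume $\alpha_1=\gamma$ and $\alpha_2=-\gamma$. Write

$$x_{1}=\sigma+d\gamma,\quad x_2=\sigma-d\gamma,\quad G_\pm(z)=z^2-\gamma^2+\sigma\pm dz,\quad\vartheta=4\sigma-d^2-4\gamma^2.$$

Equation (2.3) for $y_j=W_3(x_1,x_2,x_j)$ takes the form

$$\big(y_j-G_-(\alpha_j)\big)\big(x_j-G_+(\alpha_j)\big)=\vartheta\,(\alpha_j^2-\gamma^2).\tag{B.2}$$

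Removing $\alpha_1,\alpha_2$ does not change $e_1$. By induction there is a nonzero $(\hat p,\hat q)\in\mathcal V_{k-1}(T)$ interpolating the $y_j$. Put

$$q=\hat p-G_-\hat q,\qquad p=G_+q+\vartheta(z^2-\gamma^2)\hat q.$$

This linear map is injective, since $\vartheta\ne0$. The new pair interpolates $x_1$ and $x_2$ because $G_+(\gamma)=x_1$ and $G_+(-\gamma)=x_2$. It interpolates the other $x_j$ by (B.2).

To see that the new pair lies in $\mathcal V_k(T)$, we may assume by continuity that $\hat q$ is monic and $\ell=2\hat r+d\neq0$. Expansion at infinity gives

$$\frac q{\hat q}=\ell z+\frac{\ell^2-2\ell d-\vartheta}4+O(1/z),\qquad \frac pq=(z+r)^2+O(1/z),\quad r=\frac12\Big(d+\frac\vartheta\ell\Big).$$

After normalizing $q$ to be monic, $q_1=\hat q_1+(\ell-2d-\vartheta/\ell)/4$. Hence $r+2q_1=\hat r+2\hat q_1=T$, and the claim is proved.

In the claim $q\neq0$, since otherwise $p$ would have degree less than $k$ and $K$ zeros. For $i=0,\dots,k$, the interpolation conditions give

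$$\sum_l\frac{\alpha_l^i\,x_l\,q(\alpha_l)}{\omega'(\alpha_l)}=\text{the coefficient of }z^{-1}\text{ in }\frac{z^ip(z)}{\omega(z)}\text{ at }\infty.$$

Insert $1/\omega=z^{-K}\big(1+e_1z^{-1}+(e_1^2-e_2)z^{-2}+\cdots\big)$ and put $\xi=T+e_1$. We obtain a homogeneous linear system for the coefficients of $1,z,\dots,z^k$ in $q$. Its matrix is

$$M+2\xi\,(E_{k,k-1}-E_{k-1,k})-\xi^2E_{kk},$$

where the $E_{ij}$ are matrix units. Since $M$ is symmetric, the determinant has no term linear in $\xi$ and equals

$$\Delta_{k+1}-\xi^2(\Delta_k-4\Delta_{k-1}).$$

It vanishes at $\xi^2=W_K$. The factor $\Delta_k-4\Delta_{k-1}$ is not identically zero, because its part of degree $k$ in the $x_i$ is $\pm\tau_k$. This proves (3.4). □
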